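\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^{d-1}}

\title{A short proof of the $\Gamma$-convergence of higher-order\\
perturbations of the Perona--Malik functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the compactness and $\Gamma$-convergence theorem of Braides and Fonseca for the Perona--Malik functional perturbed by derivatives of order $k\ge2$. In dimension one, the set where the derivative is large is enlarged to a level set of its maximal function. Polynomial interpolation then yields the sharp cost of a jump on each interior component of the enlarged set, whatever the size of the jump. Integrated over lines, the resulting estimate gives compactness and the lower bound in every dimension. Recovery sequences for piecewise-affine functions are defined by a single formula. An example shows that the upper bound requires some regularity of the domain.
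\end{abstract}

\section{Introduction}
The edge-preserving diffusion proposed by Perona and Malik \cite{PM} for Image Processing is, formally, a gradient flow of
\[
\int_\Omega\log(1+|\nabla u|^2)\,dx .
\]
The integrand is quadratic near the origin and sublinear at infinity. Steep transitions thus cost almost nothing, and a meaningful variational problem emerges only after a small length scale is introduced. When this scale is a mesh size, Morini and Negri \cite{MN} obtained an anisotropic Mumford--Shah energy in the limit. When it comes from a singular perturbation, the cost of a jump depends on its size. Second-order perturbations are studied in \cite{BeFu,BCG,GP}, and, for related integrands, in \cite{ABG,AG,BDS}.

For perturbations of any order $k\ge2$, Braides and Fonseca \cite{BF} considered
\begin{equation}\label{Fe}
F_\e(u):=\int_\Omega\Big(f_\e(|\nabla u|)+\e^{2k-1}\|\nabla^{(k)}u\|^2\Big)dx,
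\qquad f_\e(z):=\frac{\log(1+\e|\log\e|z^2)}{\e|\log\e|},
\end{equation}
where $\|\cdot\|$ is the operator norm. They identified the $\Gamma$-limit as
\begin{equation}\label{F}
F(u):=\int_\Omega|\nabla u|^2dx+m_k\int_{S(u)\cap\Omega}|u^+-u^-|^{1/k}\,d\HH ,
\end{equation}
with the optimal-profile constant
\begin{equation}\label{mk}
\begin{split}
m_k:=\inf_{T>0}\min\Big\{T+\int_0^T|v^{(k)}|^2dt:\ &v\in H^k(0,T),\ v(0)=0,\ v(T)=1,\\
&v^{(\ell)}(0)=v^{(\ell)}(T)=0\text{ for }1\le\ell\le k-1\Big\}.
\end{split}
\end{equation}

The hard part is the one-dimensional lower bound. As in the case $k=2$ \cite{ABG,BeFu,GP}, one wants to replace by a jump each interval where $|u'|$ exceeds a threshold. For $k\ge3$, however, the threshold says nothing about $u'',\dots,u^{(k-1)}$ at the endpoints, whereas \eqref{mk} requires them to vanish. Solci \cite{S}, working with the integrand $\min\{z^2,1/\e\}$, had the idea of enlarging the intervals until these derivatives are small, and \cite{BF} adapts her method to $f_\e$. In both papers the intervals below the threshold are sorted into several families, whose lengths are estimated by local Gagliardo--Nirenberg inequalities. Large and small jumps are then treated separately, through different auxiliary profile problems, and a relaxation theorem in $BV$ removes the Cantor part.

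We keep the idea of enlarging the intervals, but choose the enlargement without looking at the higher derivatives. If $E$ is the set above the threshold, we take the union $U$ of all intervals almost filled by $E$. Then $|U|$ is barely larger than $|E|$. Moreover, next to an endpoint of a component of $U$, a fixed fraction of the points lies below the threshold \emph{at every scale}. Interpolating $u'$ at $k-1$ such points controls all the derivatives at that endpoint. The argument is scale invariant, so it gives the constant $m_k$ for all jumps at once. These two steps, Lemmas \ref{cover} and \ref{profile}, replace the classification of intervals, the auxiliary profile problems and the relaxation.

The tools are classical. Lemma \ref{cover} is the usual covering argument for the one-dimensional maximal function, and interpolation at separated points of a sublevel set is familiar from estimates of van der Corput type (see \cite{CCW}). Intermediate slopes are discarded as in \cite{MN,BF}. The passage to higher dimension, which is only outlined in \cite{BF}, is carried out here along the scheme of slicing and density of \cite{AG,BCG}, with compactness by slicing in the spirit of \cite{ABS}. It uses two general theorems on $SBV$ functions, on which that outline also relies. In dimension one neither is needed.

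Section \ref{s-stat} contains the statement, and Section \ref{s-pre} the elementary lemmas. The one-dimensional compactness and lower bound are proved in Section \ref{s-one}, and the proof is completed in Section \ref{s-d}. Section \ref{s-hyp} discusses the hypotheses.

\section{Statement of the convergence result}\label{s-stat}
We use the notation of \cite{AFP} for $SBV$ functions: $\nabla u$ is the approximate gradient, $S(u)$ the jump set, $\nu$ its normal, and $[u]=u^+-u^-$. A measurable $u\colon\Omega\to\R$ is in $GSBV(\Omega)$ if all its truncations $u_M:=(u\wedge M)\vee(-M)$ are in $SBV(\Omega)$. In that case $F(u_M)$ increases to $F(u)$ as $M\to+\infty$. We set $F_\e=+\infty$ outside $H^k(\Omega)$ and $F=+\infty$ outside $GSBV(\Omega)$. The integrals in \eqref{Fe} and \eqref{F}, taken over a set $A$, are denoted by $F_\e(u;A)$ and $F(u;A)$. All constants may depend on $k$.

\begin{theorem}\label{main}
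Let $k\ge2$, let $\Omega\subset\R^d$ be a bounded open set, and let $\e_n\to0^+$.
\begin{itemize}
\item[\rm(i)] If $\sup_nF_{\e_n}(u_n)<+\infty$, there are $C_n$, constant on each connected component of $\Omega$, such that a subsequence of $u_n+C_n$ converges in measure to some $u\in GSBV(\Omega)$.
\item[\rm(ii)] If $u_n\to u$ in measure, then $F(u)\le\liminf_nF_{\e_n}(u_n)$.
\item[\rm(iii)] Let each component of $\Omega$ have Lipschitz boundary, as is always the case if $d=1$. For every measurable $u$ there are $u_\e$ converging to $u$ in measure, and in $L^1(\Omega)$ if $u\in L^1(\Omega)$, such that $\limsup_{\e\to0}F_\e(u_\e)\le F(u)$.
\end{itemize}
In particular, for $\Omega$ as in {\rm(iii)}, $F_\e$ $\Gamma$-converges to $F$ both in measure and in $L^1(\Omega)$.
\end{theorem}

This is \cite[Theorem 2.1]{BF}, with two conditions on the domain made explicit that are not written in the arXiv version: the constants are chosen on each component, and the upper bound is asserted on Lipschitz sets. The latter condition is assumed in \cite[Remark 2]{S} and in the density theorem used in \cite{BF}. If either condition is omitted the statement is false, as shown in Section \ref{s-hyp}.

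\subsection{Slicing and density}
For an open cube $Q$, a unit vector $\xi$ and $y\in\xi^\perp$, let $Q^{\xi,y}:=\{t:y+t\xi\in Q\}$ and $u^{\xi,y}(t):=u(y+t\xi)$. If $u\in H^k(Q)$, almost all its sections are in $H^k$. Since $|\partial_\xi u|\le|\nabla u|$ and $|\partial^k_\xi u|\le\|\nabla^{(k)}u\|$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_{\xi^\perp}F_\e(u^{\xi,y};Q^{\xi,y})\,dy\le F_\e(u;Q).
\end{equation}
We quote the following two results.

\begin{theorem}[slicing, {\cite[Section 3.11]{AFP}}]\label{slice}
A function $u\in L^1(Q)$ is in $SBV(Q)$ if and only if, for every $\xi$, almost all sections $u^{\xi,y}$ are in $SBV(Q^{\xi,y})$ and $\int_{\xi^\perp}|Du^{\xi,y}|(Q^{\xi,y})\,dy<+\infty$. In that case
\[
\int_{\xi^\perp}F(u^{\xi,y};Q^{\xi,y})\,dy=\int_Q|\nabla u\cdot\xi|^2dx+m_k\int_{S(u)\cap Q}|[u]|^{1/k}|\nu\cdot\xi|\,d\HH .
\]
\end{theorem}

\begin{theorem}[density, {\cite[Theorem 1.1 and Corollary 2.1]{CFI}}]\label{dens}
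Let $A$ be a bounded open Lipschitz set, and let $u\in SBV(A)$ with $F(u;A)<+\infty$. There are $u_j\in SBV(A)$ with $u_j\to u$ in $L^1(A)$ and $F(u_j;A)\to F(u;A)$ that are \emph{piecewise affine}: for each $j$ there is a locally finite decomposition of $\R^d$ into simplices such that $u_j$ is affine on the part of $A$ interior to each simplex.
\end{theorem}

For $d=1$ the first result is a tautology. The second then follows by discarding all but finitely many jumps and approximating $u'$ in $L^2$ by step functions.

\section{Preliminaries}\label{s-pre}
The logarithm enters the proof only through the next lemma. We use the two thresholds
\[
\kappa_\e:=\frac1{\sqrt\e\,|\log\e|},\qquad\lambda_\e:=\frac1{\e|\log\e|^3}.
\]

\begin{lemma}\label{log}
Let $\delta\in(0,1)$. For $\e$ small enough we have $\kappa_\e<\lambda_\e$ and
\[
(1+\delta)f_\e(z)\ge\min\{z^2,\kappa_\e^2\}\ \text{ for all }z,\qquad
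(1+\delta)f_\e(z)\ge\frac1\e\ \text{ for }|z|\ge\lambda_\e .
\]
Moreover, $f_\e(z)\le z^2$, and $\e f_\e(C/\e)\to1$ as $\e\to0$ for every $C>0$.
\end{lemma}

\begin{proof}
The function $f_\e$ increases with $|z|$. If $|z|\le\kappa_\e$, then $s:=\e|\log\e|z^2\le1/|\log\e|$, and $\log(1+s)\ge s/(1+s)$ gives the first bound. The second follows from $\e f_\e(\lambda_\e)\ge1-5\log|\log\e|/|\log\e|$. The other claims are immediate.
\end{proof}

\subsection{Enlargement of the set above the threshold}

\begin{lemma}\label{cover}
Let $I$ be a bounded open interval, $E\subset I$ an open set, and $\delta\in(0,1)$. There is an open set $U$ with $E\subset U\subset I$ such that
\begin{itemize}
\item[\rm(a)] $|U|\le(1+2\delta)|E|$;
\item[\rm(b)] $|J\setminus E|\ge\frac\delta2|J|$ for every open interval $J\subset I$ with an endpoint in $I\setminus U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be the union of all open intervals $J\subset I$ such that
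\begin{equation}\label{full}
|J\setminus E|<\delta|J\cap E| .
\end{equation}
Then $E\subset U$. Cover a compact set $K\subset U$ by a minimal finite family of such intervals $J_i$. No point lies in three of them, since among three intervals with a common point one is covered by the other two. Hence $|K\setminus E|\le\delta\sum_i|J_i\cap E|\le2\delta|E|$, which proves (a).

An interval $J$ as in (b) cannot satisfy \eqref{full}, for it would still do so after being slightly extended past that endpoint, which would then lie in $U$. Thus $|J|\le(1+1/\delta)|J\setminus E|$, which proves (b).
\end{proof}

\subsection{The jump energy density}
Let $V$ be the polynomial of degree at most $2k-1$ satisfying the boundary conditions in \eqref{mk} with $T=1$. Integration by parts shows that it minimizes $\int_0^1|v^{(k)}|^2dt$ under these conditions. The minimum $\alpha:=\int_0^1|V^{(k)}|^2dt$ is positive, since $V'\not\equiv0$ vanishes to order at least $k-1$ at $0$. By scaling, $m_k=\min_{T>0}(T+\alpha T^{1-2k})>0$. Let $\overline T$ be the minimum point. Replacing $T$ by $T|z|^{1/k}$, we find
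\begin{equation}\label{scal}
m_k|z|^{1/k}=\inf_{T>0}\big(T+\alpha z^2T^{1-2k}\big)\qquad\text{for all }z\in\R,
\end{equation}
and for $z\ne0$ the infimum is attained at $T=\overline T|z|^{1/k}$.

The next lemma shows that property (b) can take the place of the boundary conditions.

\begin{lemma}\label{profile}
For every $\delta\in(0,1)$ there is a constant $K_\delta$ with the following property. Let $u\in H^k(a,b)$ and $\lambda>0$. Suppose that $|\{t\in J:|u'(t)|\le\lambda\}|\ge\frac\delta2|J|$ for every open interval $J\subset(a,b)$ having $a$ or $b$ as an endpoint. Then
\[
|u(b)-u(a)|\le\frac{1+\delta}{\sqrt\alpha}\,(b-a)^{k-\frac12}\|u^{(k)}\|_{L^2(a,b)}+K_\delta\lambda(b-a).
\]
\end{lemma}

\begin{proof}
An affine change of variable, which turns $\lambda$ into $\lambda(b-a)$, reduces the claim to $(a,b)=(0,1)$. Let $r\in(0,1)$, to be chosen below, and let $J$ be either $(0,r)$ or $(1-r,1)$.

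There are $k-1$ points of $J$ at which $|u'|\le\lambda$ and whose mutual distances are at least $\delta r/(4k)$. Indeed, they can be picked one at a time from a set of measure at least $\delta r/2$, and each choice excludes a set of measure at most $\delta r/(2k)$. Let $P$ be the polynomial of degree at most $k-2$ that equals $u'$ at these points. By Lagrange's formula, $P$ and its derivatives are bounded on $[0,1]$ by $C_{\delta,r}\lambda$. The function $g:=u'-P$ has $k-1$ zeros in $J$, so by Rolle's theorem each of $g,g',\dots,g^{(k-2)}$ vanishes somewhere in $J$. Since $g^{(k-1)}=u^{(k)}$, it follows that
\[
\sup_J|g|\le\dots\le\sup_J|g^{(k-2)}|\le\int_J|u^{(k)}|\,dt\le\sqrt r\,\|u^{(k)}\|_{L^2(0,1)} .
\]
Therefore
\[
B:=\max_{1\le\ell\le k-1}\max\big\{|u^{(\ell)}(0)|,|u^{(\ell)}(1)|\big\}\le\sqrt r\,\|u^{(k)}\|_{L^2(0,1)}+C_{\delta,r}\lambda .
\]

Let $q$ be the polynomial of degree at most $2k-1$ that vanishes at $0$ and $1$ and has there the same derivatives as $u$ of orders $1,\dots,k-1$. It depends linearly on these data, so $\|q^{(k)}\|_{L^2(0,1)}\le cB$ with $c$ depending only on $k$. The derivatives of $u-q$ of orders $1,\dots,k-1$ vanish at both endpoints, and the minimality of $\alpha$ gives
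\[
\sqrt\alpha\,|u(1)-u(0)|\le\|(u-q)^{(k)}\|_{L^2(0,1)}\le(1+c\sqrt r)\|u^{(k)}\|_{L^2(0,1)}+c\,C_{\delta,r}\lambda .
\]
It remains to choose $r$ with $c\sqrt r\le\delta$.
\end{proof}

\section{One-dimensional compactness and lower bound}\label{s-one}
In this section $I$ is a bounded open interval.

\begin{proposition}[replacement by jumps]\label{repl}
For every $\delta\in(0,1)$ there are $\e_\delta,C_\delta>0$, independent of $I$, such that for all $\e<\e_\delta$ and $u\in H^k(I)$ there is $v\in SBV(I)$ with
\[
F(v;I)\le(1+\delta)^3F_\e(u;I),\qquad
\int_I\min\{|u-v|,1\}\,dt\le\frac{C_\delta(1+|I|)}{|\log\e|}\,F_\e(u;I).
\]
\end{proposition}

\begin{proof}
Let $D:=\{|u'|>\kappa_\e\}$ and $E:=\{|u'|>\lambda_\e\}\subset D$. These sets are open since $u'$ is continuous. Let $U\supset E$ be given by Lemma \ref{cover}. By Lemma \ref{log},
\begin{equation}\label{meas}
\frac{|U|}\e\le(1+\delta)^3\int_Ef_\e(u')\,dt,\qquad
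\frac{|U|}3\le|D|\le2\e|\log\e|^2F_\e(u;I).
\end{equation}
If $U=I$, then $v=0$ has the required properties. Otherwise, fix $t_0\in I\setminus U$.

Let $(a_i,b_i)$ be the components of $U$ with both endpoints in $I$. By Lemma \ref{cover}(b), Lemma \ref{profile} applies to each of them with $\lambda=\lambda_\e$. Hence there are numbers $z_i$ such that
\[
|u(b_i)-u(a_i)-z_i|\le K_\delta\lambda_\e(b_i-a_i),\qquad
\alpha z_i^2\le(1+\delta)^2(b_i-a_i)^{2k-1}\int_{a_i}^{b_i}|u^{(k)}|^2dt .
\]
Taking $T=(b_i-a_i)/\e$ in \eqref{scal} and summing over $i$, we get
\begin{equation}\label{jumps}
m_k\sum_i|z_i|^{1/k}\le\frac{|U|}\e+(1+\delta)^2\e^{2k-1}\int_I|u^{(k)}|^2dt .
\end{equation}
In particular $\sum_i|z_i|<+\infty$. Let $v\in SBV(I)$ have a jump $z_i$ at the midpoint of each $(a_i,b_i)$ and no other jumps, with $v'=u'\chi_{I\setminus(D\cup U)}$ and $v(t_0)=u(t_0)$. By Lemma \ref{log}, $\int_I|v'|^2dt\le(1+\delta)\int_{I\setminus D}f_\e(u')\,dt$. Since $E\subset D$, adding this to \eqref{jumps} and using \eqref{meas} proves the first claim.

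If $t\in I\setminus U$, the part of $U$ between $t_0$ and $t$ consists of whole intervals $(a_i,b_i)$. As $|u'|\le\lambda_\e$ outside $U$, \eqref{meas} gives
\[
|u(t)-v(t)|\le\lambda_\e|D|+K_\delta\lambda_\e|U|\le\frac{2+6K_\delta}{|\log\e|}\,F_\e(u;I).
\]
Together with the bound on $|U|$, this proves the second claim.
\end{proof}

\begin{theorem}[compactness and lower bound]\label{one}
Let $\e_n\to0$ and $u_n\in H^k(I)$, with $S:=\liminf_nF_{\e_n}(u_n;I)<+\infty$. There are constants $c_n$ and a function $v\in SBV(I)$ with $F(v;I)\le S$ such that a subsequence of $u_n-c_n$ converges to $v$ almost everywhere.

Consequently, if $u_n$ converges a.e.\ to some $u\colon I\to[-\infty,+\infty]$, then either $u=+\infty$ a.e., or $u=-\infty$ a.e., or $u\in SBV(I)$ and $F(u;I)\le S$.
\end{theorem}

\begin{proof}
Pass to a subsequence whose energies tend to $S$, and apply Proposition \ref{repl} with $\delta=\delta_n$ tending to $0$ slowly enough. We obtain $v_n$ with $u_n-v_n\to0$ in measure and $\limsup_nF(v_n;I)\le S$. What remains is the usual compactness and lower semicontinuity of $F$, which can be checked directly. Write
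\[
v_n=c_n+w_n+\sum_{i\ge1}z_{n,i}\,\chi_{(t_{n,i},+\infty)},
\]
where $w_n\in H^1(I)$ has mean zero and the $z_{n,i}$ are the jumps of $v_n$ in order of decreasing modulus, followed by zeros if they are finitely many. Then $i\,m_k|z_{n,i}|^{1/k}\le F(v_n;I)$, so that $|z_{n,i}|\le Ci^{-k}$. Along a subsequence, $w_n\rightharpoonup w$ in $H^1(I)$, and $z_{n,i}\to z_i$, $t_{n,i}\to t_i\in\overline I$ for all $i$. Since $k\ge2$, dominated convergence shows that $v_n-c_n\to v:=w+\sum_iz_i\chi_{(t_i,+\infty)}$ in $L^1(I)$. By the subadditivity of $|z|^{1/k}$ and Fatou's lemma,
\[
F(v;I)\le\int_I|w'|^2dt+m_k\sum_i|z_i|^{1/k}\le S .
\]
Along a further subsequence $u_n-c_n\to v$ a.e. If also $u_n\to u$ a.e., then along this subsequence $c_n$ has a limit $c\in[-\infty,+\infty]$, and $u=v+c$.
\end{proof}

\section{$\Gamma$-limit and compactness in any dimension}\label{s-d}
We prove the three claims of Theorem \ref{main} in order. Below, $Q$ denotes an arbitrary open cube with $\overline Q\subset\Omega$.

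\begin{proposition}[compactness]\label{comp}
If $\sup_nF_{\e_n}(u_n)<+\infty$, there are $C_n$, constant on each component of $\Omega$, such that a subsequence of $u_n+C_n$ converges a.e.\ to a real-valued function.
\end{proposition}

\begin{proof}
Choose $C_n$ so that $w_n:=\arctan(u_n+C_n)$ has mean zero on each component. Note that $|\arctan a-\arctan b|\le\pi\min\{|a-b|,1\}$. Also, for $v\in SBV(I)$ and $\tau>0$,
\[
\frac1\tau\int_{I\cap(I-\tau)}|\arctan v(t+\tau)-\arctan v(t)|\,dt\le|D\arctan v|(I)\le|I|+CF(v;I),
\]
because $|z|\le1+z^2$ and $\min\{|z|,1\}\le|z|^{1/k}$. Given $h\in\R^d\setminus\{0\}$, apply Proposition \ref{repl} with $\delta=\frac12$ to the sections of $u_n+C_n$ in the direction $h/|h|$. Using these two inequalities and \eqref{fub}, we obtain for large $n$
\[
\int_{Q\cap(Q-h)}|w_n(x+h)-w_n(x)|\,dx\le C\Big(|h|+\frac1{|\log\e_n|}\Big),
\]
with $C$ independent of $n$ and $h$. For each fixed $n$ the left-hand side tends to $0$ with $h$, so it does so uniformly in $n$. By the Fr\'echet--Kolmogorov theorem, a subsequence of $w_n$ converges a.e.\ in $\Omega$. Along it, $u_n+C_n\to u$ a.e.\ for some $u\colon\Omega\to[-\infty,+\infty]$.

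By \eqref{fub} and Fatou's lemma, Theorem \ref{one} applies to almost every section of $Q$ in any given direction. The characteristic functions of $\{u=+\infty\}$ and $\{u=-\infty\}$ are thus a.e.\ constant on almost every section. Their distributional gradients vanish, so they are constant on each component of $\Omega$. Since $\arctan u$ has mean zero there, both sets are negligible.
\end{proof}

The next proposition proves (ii). Applied to $u_n+C_n$, it also completes the proof of (i).

\begin{proposition}[lower bound]\label{lower}
Let $u_n\in H^k_{\rm loc}(\Omega)$ converge in measure to $u\colon\Omega\to\R$, and let $S:=\liminf_nF_{\e_n}(u_n;\Omega)<+\infty$. Then $u\in GSBV(\Omega)$ and $F(u)\le S$.
\end{proposition}

\begin{proof}
Along a subsequence, the energies tend to $S$, $u_n\to u$ a.e., and the measures $F_{\e_n}(u_n;\cdot)$ converge weakly$^*$ to a measure $\mu$ with $\mu(\Omega)\le S$. Let $w:=u_M$ be a truncation of $u$. Truncation does not increase $F$, so Theorem \ref{one}, Fatou's lemma and \eqref{fub} give, for every $\xi$,
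\[
\int_{\xi^\perp}F(w^{\xi,y};Q^{\xi,y})\,dy\le\liminf_nF_{\e_n}(u_n;Q)\le\mu(\overline Q).
\]
In any dimension, an $SBV_{\rm loc}$ function $v$ with $|v|\le M$ satisfies
\begin{equation}\label{tv}
|Dv|(A)\le|A|+C_MF(v;A).
\end{equation}
Applying this to the sections, we deduce from Theorem \ref{slice} that $w\in SBV(Q)$. Since $Q$ is arbitrary, the same theorem gives the inequality between measures on $\Omega$
\[
|\nabla w\cdot\xi|^2\mathcal L^d+m_k|[w]|^{1/k}|\nu\cdot\xi|\,\HH\llcorner S(w)\le\mu .
\]
The two terms on the left are mutually singular, so we may take in each density the supremum over a countable dense set of directions $\xi$. This yields $F(w;\Omega)\le S$, and $w\in SBV(\Omega)$ by \eqref{tv}. Now let $M\to+\infty$.
\end{proof}

We turn to the upper bound. Let $F''$ be the $\Gamma$-limsup of $F_\e$ in $L^1(\Omega)$, which is a lower-semicontinuous functional.

\begin{proposition}\label{affine}
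Let $\Omega'$ be a bounded open set containing $\overline\Omega$, and let $u$ be piecewise affine in $\Omega'$. Then $F''(u)\le F(u;\Omega')$.
\end{proposition}

\begin{proof}
Let $\Pi_1,\dots,\Pi_N$ be the distinct hyperplanes spanned by the facets of the simplices that meet $\Omega'$. Let $p_j$ be a signed distance from $\Pi_j$, $\nu_j:=\nabla p_j$, and $\Sigma:=\Omega'\cap\bigcup_j\Pi_j$. For suitable affine functions $a_\sigma$,
\[
u=\sum_{\sigma\in\{+,-\}^N}a_\sigma\prod_{j=1}^N\chi_{\{\sigma_jp_j>0\}}\quad\text{a.e.\ in }\Omega'.
\]
Extend the profile $V$ by $0$ on $(-\infty,0)$ and by $1$ on $(1,+\infty)$, so that $V\in W^{k,\infty}(\R)$, and set $V_+:=V$, $V_-:=1-V$. Given a smooth function $\rho\colon\R^d\to(0,R]$, define
\[
u_\e:=\sum_{\sigma\in\{+,-\}^N}a_\sigma\prod_{j=1}^NV_{\sigma_j}(s_j)\in H^k(\Omega),\qquad s_j:=\frac{p_j}{\e\rho}.
\]
These functions are equibounded and equal $u$ outside the layers $\Lambda_j:=\Omega\cap\{0\le s_j\le1\}$. Hence $u_\e\to u$ in $L^1(\Omega)$, and the energy outside the layers is at most $\int_\Omega|\nabla u|^2dx$.

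Where $|p_j|\le R\e$ we have $\e\nabla s_j=\nu_j/\rho+O(\e)$, and all derivatives of $\e s_j$ are bounded in $\Omega'$. By the chain rule,
\begin{equation}\label{chain}
\e^\ell\nabla^{(\ell)}\big(V(s_j)\big)=\rho^{-\ell}V^{(\ell)}(s_j)\,\nu_j^{\otimes\ell}+O(\e)\quad\text{a.e.\ in }\Lambda_j,\qquad1\le\ell\le k .
\end{equation}
Thus $|\nabla u_\e|\le C/\e$ and $\|\nabla^{(k)}u_\e\|\le C/\e^k$. By Lemma \ref{log}, $f_\e(|\nabla u_\e|)\le(1+o(1))/\e$, and the whole integrand of $F_\e(u_\e)$ is $O(1/\e)$. The points of $\Omega$ within distance $2R\e$ of two different hyperplanes form a set of measure $O(\e^2)$, which can therefore be neglected.

Any other point of $\Lambda_j$ has the form $x=y+t\nu_j$, with $y\in\Pi_j\cap\Omega'$ and $0\le t\le R\e$, if $\e$ is small. Near $x$ we have $u_\e=a^-+(a^+-a^-)V(s_j)$, where $a^\pm$ are the affine pieces of $u$ on the two sides of $y$. Since $\|\nu_j^{\otimes k}\|=1$, \eqref{chain} gives
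\[
\e^k\|\nabla^{(k)}u_\e(x)\|=|[u](y)|\,\rho(y)^{-k}\,|V^{(k)}(s_j(x))|+O(\e).
\]
We integrate first in $t$, using the variable $s=s_j\in[0,1]$, for which $dt=\e(\rho(y)+O(\e))\,ds$, and then in $y$. All errors are uniform, so
\[
F''(u)\le\int_{\Omega'}|\nabla u|^2dx+\int_\Sigma\big(\rho+\alpha[u]^2\rho^{1-2k}\big)\,d\HH .
\]
As $\HH(\Sigma)<+\infty$, approximation and dominated convergence extend this inequality to every bounded Borel function $\rho$ on $\Sigma$ with positive infimum. For $\rho=\overline T|[u]|^{1/k}+\eta$, the last integrand is at most $m_k|[u]|^{1/k}+\eta$ by \eqref{scal}. Letting $\eta\to0^+$ ends the proof.
\end{proof}

\begin{proposition}[upper bound]
Claim {\rm(iii)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
We may assume $F(u)<+\infty$. Truncating $u$ and setting it equal to $0$ on all but finitely many components does not increase $F$. These operations approximate $u$ in measure, and in $L^1$ if $u\in L^1(\Omega)$. Since different components can be treated separately, by a diagonal argument it suffices to show that $F''(u)\le F(u)$ when $\Omega$ is Lipschitz and $u\in SBV(\Omega)$ is bounded.

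We extend $u$ in the usual way. Split it by a finite smooth partition of unity on $\overline\Omega$; each piece has finite energy because $u$ is bounded. Where $\partial\Omega$ is the graph of a Lipschitz function $\gamma$, reflect the corresponding piece by the bi-Lipschitz map $(x',x_d)\mapsto(x',2\gamma(x')-x_d)$. The sum is an extension $\tilde u\in SBV(\R^d)$ with finite energy and with equal traces on the two sides of $\partial\Omega$, so that $F(\tilde u;\partial\Omega)=0$.

Given $\eta>0$, we can then choose a bounded open Lipschitz set $\Omega'\supset\overline\Omega$ with $F(\tilde u;\Omega')\le F(u)+\eta$. Let $u_j\to\tilde u$ be given by Theorem \ref{dens} in $\Omega'$. By Proposition \ref{affine},
\[
F''(u)\le\liminf_jF''(u_j)\le\lim_jF(u_j;\Omega')\le F(u)+\eta .
\]
Since $\eta$ is arbitrary, the claim follows, and Theorem \ref{main} is proved.
\end{proof}

\section{On the hypotheses}\label{s-hyp}

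\begin{remark}[the integrand]\rm
We have used only that $f_\e$ is a nondecreasing function of $|z|$ satisfying Lemma \ref{log}. This is also true of $\min\{z^2,1/\e\}$, so the same proof gives \cite[Theorem 1]{S}.
\end{remark}

\begin{remark}[the constants]\rm
If $\Omega$ is disconnected, a single constant does not suffice in (i). Indeed, the functions equal to $n$ on one component and to $0$ elsewhere have zero energy.
\end{remark}

\begin{remark}[the boundary]\rm
Claim (iii) fails for some bounded connected open sets in $\R^2$. The reason is the classical existence of sets of positive length that are removable for $H^1$ (compare \cite{AB}). Let $\Omega_0:=(0,1)\times(-1,1)$ and
\[
G:=\bigcup_{n\ge2}\ \bigcup_{i=0}^{4^n-1}\big(i4^{-n},\,i4^{-n}+8^{-n}\big),\qquad
\Omega:=\Omega_0\setminus\{(x_1,0):x_1\notin G\},
\]
so that $|G|\le\frac12$. If $v\in H^1(\Omega)$, the function $w(x):=v(x_1,x_2)-v(x_1,-x_2)$ is in $H^1((0,1)^2)$ and has zero trace on $G\times\{0\}$.

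Consider a square $Q=(i4^{-n},(i+1)4^{-n})\times(0,4^{-n})$, with lower side $J$, and let $\overline w$ be the mean of $w$ on $Q$. The trace and Poincar\'e inequalities give $\int_J|w-\overline w|^2\le C4^{-n}\int_Q|\nabla w|^2$. Since $w$ vanishes on a fraction at least $2^{-n}$ of $J$, the same bound holds for $2^{-n}|J|\,\overline w^2$. Hence $\int_Jw^2\le C2^{-n}\int_Q|\nabla w|^2$. Summing over $i$ and letting $n\to+\infty$, we see that $w$ has zero trace on all of $(0,1)\times\{0\}$.

Thus $H^1(\Omega)=H^1(\Omega_0)$, and by iteration $H^k(\Omega)=H^k(\Omega_0)$. The functionals $F_\e$ on $\Omega$ and on $\Omega_0$ therefore coincide. By Theorem \ref{main} on $\Omega_0$, their $\Gamma$-limit at $u=\chi_{\{x_2>0\}}$ is $m_k$, whereas $F(u;\Omega)=m_k|G|\le m_k/2$.
\end{remark}

\end{document}
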